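# AN ELEMENTARY PROOF OF THE TRACE THEOREM FOR K-CYCLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cipriani, Guido and Scarlatti that the functional $\tau_\omega(|D|^{-d}\,\cdot)$ of a $d^+$-summable $K$-cycle $(\mathcal A,D,\mathcal H)$ is a hypertrace on $\mathcal A$. It covers every $d>0$ and every Dixmier trace, with no regularity assumption. The theorem follows from the inequality
$$\operatorname{Tr}\big|[|D|^{-s},a]\big|\le s\,\|[D,a]\|\operatorname{Tr}|D|^{-s-1},\qquad s>0,$$
which we obtain from the trapezoid rule and the Cauchy–Schwarz inequality. An example shows that the constant $s$ is optimal.

## Introduction

On a closed Riemannian spin manifold of dimension $d$ with Dirac operator $D$, the integral of a smooth function $f$ is a fixed multiple of $\tau_\omega(|D|^{-d}f)$, where $\tau_\omega$ is a Dixmier trace. Connes [6] takes this expression as the definition of the integral for an arbitrary $d^+$-summable $K$-cycle $(\mathcal A,D,\mathcal H)$, and states that it is a hypertrace on $\mathcal A$. Cipriani, Guido and Scarlatti published a proof in [4, Theorem 1.2].

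The difficulty is that the hypothesis concerns $[D,a]$ and the conclusion concerns $[|D|^{-d},a]$, while the intermediate commutator $[|D|,a]$ may be unbounded. In [4] this is overcome in three steps. Fourier analysis shows that $[|D|^r,a]$ is bounded for $0<r<1$. Then $[|D|^{-d},a]$ is expanded in terms of such a commutator, with $d/r$ an integer. Finally each term is estimated by a Hölder inequality for $\tau_\omega$. A textbook account is in [8, Theorem 10.20], and the same scheme has been extended to other singular traces [9] and to semifinite algebras [3, Theorem 6.1].

Two later works are close to this note. Ponge [11, Proposition I] shows that if $|D|^{-1}$ lies in the weak Schatten class $\mathcal L_{p,\infty}$, then $[|D|^{-s},a]\in\mathcal L_{p/(s+1),\infty}$. His proof rests on a factorization lemma, established in [12] by double operator integrals. Taking $s=d<p<d+1$, his result already implies that $[|D|^{-d},a]$ is of trace class, and so gives another proof of the theorem. It also gives a decay rate for the singular values, which we do not recover.

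Cipriani and Sauvageot [5] prove a hypertrace theorem in which $|D|^{-d}$ is replaced by a density built from the eigenvalue counting function. They assume asymptotic regularity of that function and work with states $\omega$ having extra invariance properties. We have not examined the details of their proof, which may use estimates on matrix elements related to ours.

Here we estimate the trace norm of $[|D|^{-d},a]$ directly in an eigenbasis of $D$. The passage from $D$ to $|D|$ then reduces to the inequality $\big||\lambda|-|\mu|\big|\le|\lambda-\mu|$ for real numbers. None of the three steps of [4] is needed, nor is any integral representation of operators.

The two devices we combine are classical. Comparing $[f(D),a]$ with $[D,a]$ entry by entry is the usual way to obtain Hilbert–Schmidt estimates (cf. [1]). Bounding a trace by the row and column sums of a nonnegative matrix is familiar from Mirsky's proof of von Neumann's trace inequality [10].

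Section 1 contains the proof, followed by the consequence for differential forms drawn in [4]. Section 2 shows that our inequality is sharp.

## 1. The hypertrace of a K-cycle

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space, with scalar product linear in the second variable. For a compact operator $z$, let $\sigma_n(z)$ be the sum of its $n$ largest singular values. The ideal $\mathcal L^{1^+}$ consists of the compact operators with $\sigma_n(z)=O(\log n)$.

**1.1 Definition.** *A $K$-cycle $(\mathcal A,D,\mathcal H)$ consists of a $*$-algebra $\mathcal A\subset B(\mathcal H)$ and a selfadjoint operator $D$ with compact resolvent, such that $[D,a]$ is bounded for all $a\in\mathcal A$. It is $d^+$-summable, $d>0$, if $|D|^{-d}\in\mathcal L^{1^+}$.*

**Remark.** By "$[D,a]$ is bounded" we mean that $a$ preserves the domain of $D$ and that $Da-aD$ extends to a bounded operator. Equivalent formulations are given in [2, Proposition 3.2.55]. As in [4], $D$ is taken to be invertible. If it has a kernel, one adds to $D$ the finite rank projection onto that kernel. The commutators stay bounded, and the value given to $|D|^{-d}$ on the kernel does not affect any Dixmier trace.

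Given a dilation invariant generalized limit $\omega$, the Dixmier trace $\tau_\omega$ is the linear functional on $\mathcal L^{1^+}$ such that $\tau_\omega(z)=\omega(\sigma_n(z)/\log n)$ for $z\ge0$ (see [7] and [6, IV.2]). It is a trace, in the sense that
$$\tau_\omega(zb)=\tau_\omega(bz),\qquad z\in\mathcal L^{1^+},\ b\in B(\mathcal H).$$
It vanishes on trace class operators, since for these $\sigma_n$ is bounded.

**1.2 Theorem** ([4]). *For any $d^+$-summable $K$-cycle $(\mathcal A,D,\mathcal H)$ and any Dixmier trace $\tau_\omega$, the functional $\varphi(b):=\tau_\omega(|D|^{-d}b)$ on $B(\mathcal H)$ satisfies*
$$\varphi(ab)=\varphi(ba),\qquad a\in\mathcal A,\ b\in B(\mathcal H).$$

We need one lemma. In it, the trace of a positive operator takes values in $[0,\infty]$.

**1.3 Lemma.** *Let $D$ be selfadjoint with compact inverse, and let $a\in B(\mathcal H)$ have bounded commutator with $D$. Then, for every $s>0$,*
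$$\operatorname{Tr}\big|[|D|^{-s},a]\big|\le s\,\|[D,a]\|\operatorname{Tr}|D|^{-s-1}.\tag{1.1}$$

**Proof.** Choose an orthonormal basis with $De_n=\lambda_ne_n$, and write $z_{jk}=(e_j,ze_k)$ for $z\in B(\mathcal H)$. Put $x=[|D|^{-s},a]$ and $y=[D,a]$, so that
$$x_{jk}=(|\lambda_j|^{-s}-|\lambda_k|^{-s})\,a_{jk},\qquad y_{jk}=(\lambda_j-\lambda_k)\,a_{jk}.$$
The function $t\mapsto st^{-s-1}$ is convex, so the trapezoid rule bounds its integral from above. With $w_n=s|\lambda_n|^{-s-1}$, this gives
$$\big||\lambda_j|^{-s}-|\lambda_k|^{-s}\big|=\Big|\int_{|\lambda_j|}^{|\lambda_k|}st^{-s-1}\,dt\Big|\le\frac{w_j+w_k}{2}\,|\lambda_j-\lambda_k|.$$
Hence $|x_{jk}|\le\frac12(w_j+w_k)|y_{jk}|$.

Let $x=u|x|$ be the polar decomposition. By the Cauchy–Schwarz inequality,
$$\sum_j|u_{jk}y_{jk}|\le\|ue_k\|\,\|ye_k\|\le\|y\|,\qquad \sum_k|u_{jk}y_{jk}|\le\|u^*e_j\|\,\|y^*e_j\|\le\|y\|.$$
Since $|x|=u^*x$, and nonnegative terms may be summed in any order,
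$$\operatorname{Tr}|x|=\sum_k(ue_k,xe_k)\le\sum_{j,k}|u_{jk}x_{jk}|\le\sum_{j,k}\frac{w_j+w_k}{2}\,|u_{jk}y_{jk}|\le\|y\|\sum_nw_n.\qquad\square$$

**Proof of Theorem 1.2.** Number the eigenvalues of $D$ so that $|\lambda_1|\le|\lambda_2|\le\cdots$. Then $n|\lambda_n|^{-d}\le\sigma_n(|D|^{-d})=O(\log n)$, so the sequence
$$|\lambda_n|^{-d-1}=O\big((n^{-1}\log n)^{1+1/d}\big)$$
is summable. By Lemma 1.3, $[|D|^{-d},a]$ is of trace class, and therefore
$$\varphi(ab)-\varphi(ba)=\tau_\omega(|D|^{-d}ab)-\tau_\omega(a|D|^{-d}b)=\tau_\omega\big([|D|^{-d},a]\,b\big)=0.\qquad\square$$

The second trace theorem of [4] follows from the first, essentially as it does there. We include the deduction so that both are covered. Let $\Omega(\mathcal A)$ be the universal differential algebra of $\mathcal A$, and let $\pi:\Omega(\mathcal A)\to B(\mathcal H)$ be the homomorphism
$$\pi(a_0\,da_1\cdots da_n)=i^na_0[D,a_1]\cdots[D,a_n].$$
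Let $\mathcal A_2$ be the set of $a\in\mathcal A$ such that both $a$ and $[D,a]$ have bounded commutator with $|D|$. It is an algebra by the Leibniz rule.

**1.4 Corollary** ([4, Theorem 1.6]). *Let $(\mathcal A,D,\mathcal H)$ be $d^+$-summable, and suppose that $\mathcal A_2$ is dense in $\mathcal A$ for the norm $\|a\|+\|[D,a]\|$. Then $\varphi\circ\pi$ is a trace on $\Omega(\mathcal A)$.*

**Proof.** For $b\ge0$ we have $\varphi(b)=\tau_\omega(b^{1/2}|D|^{-d}b^{1/2})\ge0$, so $\varphi$ is norm continuous. The subspace
$$\mathcal Z=\{c\in B(\mathcal H):\ \varphi(cb)=\varphi(bc)\ \text{ for all } b\in B(\mathcal H)\}$$
is therefore closed. It is an algebra, because $\varphi(cc'b)=\varphi(c'bc)=\varphi(bcc')$ for $c,c'\in\mathcal Z$.

By Theorem 1.2, $\mathcal Z$ contains $\mathcal A$. Replacing $D$ by $|D|$ does not change $\varphi$, so by the same theorem $\mathcal Z$ contains the $*$-algebra of all operators having bounded commutator with $|D|$. In particular it contains $[D,\mathcal A_2]$, and by density it contains $[D,\mathcal A]$. Thus $\pi(\Omega(\mathcal A))\subset\mathcal Z$. $\square$

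The density assumption cannot simply be dropped, as the counterexample in [4, Section 2] shows.

## 2. An example showing sharpness

Let $h\ge1$ be a selfadjoint operator with compact inverse on an infinite-dimensional Hilbert space $\mathcal K$, and let $\varepsilon>0$. On $\mathcal H=\mathcal K\oplus\mathcal K$, let $\mathcal A$ be the algebra of $2\times2$ matrices with scalar entries, and put
$$D=\begin{pmatrix}h&0\\0&h+\varepsilon\end{pmatrix},\qquad a=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The operator $D$ is a bounded perturbation of $h\oplus h$, which commutes with $\mathcal A$. Hence $(\mathcal A,D,\mathcal H)$ is a $K$-cycle, and it is $d^+$-summable whenever $h^{-d}\in\mathcal L^{1^+}$.

**2.1 Proposition.** *For this $K$-cycle and every $s>0$,*
$$\operatorname{Tr}\big|[|D|^{-s},a]\big|\ge(1+\varepsilon)^{-s-1}\,s\,\|[D,a]\|\operatorname{Tr}|D|^{-s-1}.$$

**Proof.** With $g=h^{-s}-(h+\varepsilon)^{-s}\ge0$, we have
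$$[D,a]=\begin{pmatrix}0&-\varepsilon\\ \varepsilon&0\end{pmatrix},\qquad[|D|^{-s},a]=\begin{pmatrix}0&g\\-g&0\end{pmatrix}.$$
So $\|[D,a]\|=\varepsilon$ and $\operatorname{Tr}\big|[|D|^{-s},a]\big|=2\operatorname{Tr}g$. The mean value theorem, applied to each eigenvalue of $h\ge1$, gives
$$g\ge s\varepsilon\,(h+\varepsilon)^{-s-1}\ge s\varepsilon\,(1+\varepsilon)^{-s-1}h^{-s-1}.$$
The claim follows, since $2\operatorname{Tr}h^{-s-1}\ge\operatorname{Tr}|D|^{-s-1}$. $\square$

In this example, then, $[|D|^{-s},a]$ is of trace class exactly when $|D|^{-s-1}$ is. Choosing $h$ with $\operatorname{Tr}h^{-s-1}<\infty$ and letting $\varepsilon\to0$ shows that the factor $s$ in (1.1) cannot be lowered for any $s>0$.
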